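\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OLA}{\operatorname{OLA}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ins}{\operatorname{in}}

\title{A short proof of the lower bounds for Minimum Fill-In\\ and other completion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problems of turning a graph into a chordal, interval, proper interval, trivially perfect, threshold, or chain graph by adding at most $k$ edges. Bliznets, Cygan, Komosa, Mach and Pilipczuk showed that an algorithm with running time $2^{o(n)}$ or $2^{o(\sqrt k)}\cdot n^{\Oh(1)}$ for any of them would solve the gap version of \textsc{Min Bisection} on regular graphs in subexponential time. We give a short proof of their theorem, including its $2^{o(n+m)}$ bound for \textsc{Chain Completion}. The original argument is a Turing reduction that uses a hierarchy of expanders and determines the shape of optimal vertex orderings. Ours is a many-one reduction that uses one expander and estimates each prefix of an arbitrary ordering separately.

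Counting over prefixes also gives a direct reduction from \textsc{Clique}. It yields a slightly stronger form of the same authors' ETH-based bounds for these problems, without the PCP theorem.
\end{abstract}

\section{Introduction}

An instance of \textsc{Minimum Fill-In} consists of a graph and an integer $k$, and asks whether the graph can be made chordal with at most $k$ new edges. The problem models Gaussian elimination on sparse symmetric matrices~\cite{Rose}. Changing the target class gives \textsc{Interval Completion}, \textsc{Proper Interval Completion}, \textsc{Trivially Perfect Completion} and \textsc{Threshold Completion}. Their bipartite relative is \textsc{Chain Completion}, where the neighbourhoods of the vertices on one side have to become nested. We call these \emph{the six completion problems}; definitions are collected in Appendix~\ref{app:problems}.

Yannakakis~\cite{Yannakakis} proved \textsc{Minimum Fill-In} NP-hard by a reduction from \textsc{Optimum Linear Arrangement} (OLA) that passes through \textsc{Chain Completion}. Fomin and Villanger~\cite{FV} solved both completion problems in time $2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$, and subexponential parameterized algorithms for the other four followed~\cite{BFPP1,BFPP2,DFPV}. Bliznets et al.~\cite{BCKMP} then gave conditional lower bounds for all six, which address the question of whether the square root in the exponent is necessary. Our purpose is to prove their main theorem in a simple way.

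\paragraph{Our results.}
Bliznets et al.\ prove two lower bounds for the completion problems. The weaker one assumes the Exponential Time Hypothesis (ETH) and excludes running times $2^{\Oh(\sqrt n/\log^c n)}$ and $2^{\Oh(k^{1/4}/\log^c k)}\cdot n^{\Oh(1)}$ for some $c\ge 1$. We obtain it in the following stronger form. Throughout, $n$ and $m$ count the vertices and edges of the input graph.

\begin{theorem}\label{thm:eth}
Under ETH, none of the six completion problems can be solved in time $2^{o(\sqrt n)}$ or $2^{o(k^{1/3})}\cdot n^{\Oh(1)}$.
\end{theorem}

Their main theorem starts from \textsc{Min Bisection}. For a graph $G$ of even order, let $\bw(G)$ be the least number of edges between two halves of its vertex set. In \textsc{Gap Min Bisection}$(d)_{[\alpha,\beta]}$ the graph $G$ is $d$-regular, and one has to tell $\bw(G)\le\alpha m$ from $\bw(G)\ge\beta m$.

\begin{hypothesis}[\cite{BCKMP}]\label{hyp}
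For some $0\le\alpha<\beta\le1$ and some integer $d>4/(\beta-\alpha)$, the problem \textsc{Gap Min Bisection}$(d)_{[\alpha,\beta]}$ cannot be solved in time $2^{o(n)}$.
\end{hypothesis}

\begin{theorem}[\cite{BCKMP}, Theorem 1.3]\label{thm:main}
Under Hypothesis~\ref{hyp}, \textsc{Chain Completion} cannot be solved in time $2^{o(n+m)}$, and none of the six completion problems can be solved in time $2^{o(n)}$ or $2^{o(\sqrt k)}\cdot n^{\Oh(1)}$.
\end{theorem}

We prove this by a deterministic polynomial-time many-one reduction that works for all $d\ge1$ and $\alpha<\beta$. In particular, the condition $d>4/(\beta-\alpha)$ is not needed. The output has $\Oh(n)$ vertices and parameter $\Oh(n^2)$, and for \textsc{Chain Completion} it has $\Oh(n)$ edges.

\paragraph{Our techniques.}
Most of the work in the original proof goes into a reduction from bisection to OLA on multigraphs of bounded degree. There, the input graph is attached to a large expander, which contains a sequence of smaller expanders with recursively chosen degrees. Exchange arguments show that an optimal ordering keeps each expander contiguous and splits the input graph almost evenly. The optimal cost of the large expander is unknown, so it is computed with oracle calls. We replace all of this by the following statement, whose proof takes about a page.

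\begin{theorem}\label{thm:ola}
Fix an integer $d\ge1$ and a real $\varepsilon>0$. Given a graph $G$ of even order $n$ and maximum degree at most $d$, one can compute in polynomial time a multigraph $W$ with $\Oh(n)$ vertices and maximum degree $\Oh(1)$, and rationals $p>0$ and $q$, such that
\[
\left|\frac{\OLA(W)}{p}-q-\bw(G)\right|\le\varepsilon n .
\]
\end{theorem}

The cost of an ordering is the sum of the cuts defined by its prefixes. Take a complete graph on a set much larger than $V=V(G)$; all of its orderings have the same cost. Now replace the edges inside $V$ by a suitably weighted copy of $G$. Up to scaling and a term that depends only on its length, a prefix that meets $V$ in $T$ pays the size of the cut $(T,V\setminus T)$ in $G$, plus a quadratic penalty for imbalance. Thus no prefix pays much less than $\bw(G)$. On the other hand, if the extra vertices are placed between the halves of an optimal bisection, then nearly every prefix pays exactly $\bw(G)$. This argument looks only at cut sizes, so an expander can stand in for the complete graph.

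\paragraph{Related work.}
The route from bisection through OLA is that of Bliznets et al.~\cite{BCKMP}. So are the ideas of padding with an expander and of letting the gap absorb lower-order costs. Exploiting the fixed cost of a large complete graph goes back to Garey, Johnson and Stockmeyer~\cite{GJS}. Passing from cuts to arrangements is common in hardness of approximation; see for instance~\cite{RST}. The constructions in Section~\ref{sec:completion} are those of Yannakakis~\cite{Yannakakis}, as adapted in~\cite{BCKMP}, and we include short proofs for them. Section~\ref{sec:clique} forces a prefix of an ordering to be a clique, an idea familiar from scheduling~\cite{LRK}.

For \textsc{Minimum Fill-In}, Cao and Sandeep~\cite{CS} give better ETH-based bounds than Theorem~\ref{thm:eth}: they exclude $2^{\Oh(n^{1-\delta})}$ and $2^{\Oh(k^{1/2-\delta})}\cdot n^{\Oh(1)}$ for every $\delta>0$. They use a simple reduction from a gap version of \textsc{Vertex Cover}, which does not cover the other five problems.

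Subexponential algorithms for \textsc{3-Sat} were announced in October 2026; see~\cite{OpenAI} and the account in~\cite{MIT}. Bisection in bounded-degree graphs can be expressed by a 3-CNF formula of linear size. Hence, if these results are correct, both ETH and Hypothesis~\ref{hyp} are false, and Theorems~\ref{thm:eth} and~\ref{thm:main} hold vacuously. We make no use of this. What we prove are unconditional polynomial-time reductions, which transfer lower bounds of other growth rates as well (see Section~\ref{sec:conclusions}).

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and states the external facts that we use. Section~\ref{sec:sparse} proves Theorem~\ref{thm:ola}, and Section~\ref{sec:completion} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:clique}, which is not needed for the main theorem, proves Theorem~\ref{thm:eth}.

\section{Preliminaries}\label{sec:prelim}

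\subsection{Graph notation}

Multigraphs have no loops, and their edges are counted with multiplicity. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$. For disjoint vertex sets $P,Q$, let $e_G(P,Q)$ be the number of edges of $G$ between them, and let $\partial_G(P)=e_G(P,V(G)\setminus P)$.

A graph is \emph{chordal} if it has no induced cycle of length at least $4$, and \emph{trivially perfect} if it has no induced $C_4$ or $P_4$. An \emph{interval graph} is an intersection graph of intervals on the line; it is \emph{proper} if the intervals can be chosen with none strictly containing another. A graph is a \emph{threshold graph} if its vertices can be given real weights so that two vertices are adjacent exactly when their weights have a nonnegative sum. Interval graphs are chordal, and threshold graphs are trivially perfect~\cite{BLS}. A bipartite graph $(A,B,F)$ with sides $A,B$ and edge set $F$ is a \emph{chain graph} if the neighbourhoods of the vertices of $A$ are pairwise comparable under inclusion.

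\subsection{Expanders}

\begin{theorem}[\cite{Alon}]\label{thm:expander}
For every $\mu>0$ there are integers $D,N_0$ such that, given $N\ge N_0$, one can construct in deterministic polynomial time a $D$-regular graph $X$ on $N$ vertices all of whose nontrivial adjacency eigenvalues have absolute value at most $\mu D$.
\end{theorem}

This is Theorem~1.3 of~\cite{Alon} for an even $D$ with $2\sqrt{D-1}+1\le\mu D$. The dependence of $D$ on $\mu$ is irrelevant to us, so powers of the textbook expanders~\cite[Chapter~21]{AB} used in~\cite{BCKMP} would serve equally well.

The only property of $X$ that we need is the expander mixing lemma~\cite{AC}: for disjoint vertex sets $P,Q$,
\begin{equation}\label{eq:mixing}
\left|\frac{e_X(P,Q)}{D}-\frac{|P||Q|}{N}\right|\le\mu\sqrt{|P||Q|}\le\frac{\mu N}{2}.
\end{equation}

\subsection{Linear arrangements}

The \emph{prefixes} of an ordering $\pi=(a_1,\dots,a_N)$ are the sets $R_i=\{a_1,\dots,a_i\}$ for $0\le i\le N-1$. If $\pi$ orders the vertices of a multigraph $W$, then $\cost(\pi)$ is the sum of $|j-j'|$ over all edges $a_ja_{j'}$, and $\OLA(W)$ is the minimum cost of an ordering. An edge $a_ja_{j'}$ leaves exactly $|j-j'|$ prefixes, so
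\begin{equation}\label{eq:cost}
\cost(\pi)=\sum_{i=0}^{N-1}\partial_W(R_i).
\end{equation}

\subsection{Exponential Time Hypothesis}

ETH asserts that \textsc{3-Sat} with $n$ variables cannot be solved in time $2^{o(n)}$. We use it only through the following consequence.

\begin{theorem}[\cite{IPZ}]\label{thm:clique}
Under ETH, \textsc{Clique} on $n$-vertex graphs cannot be solved in time $2^{o(n)}$.
\end{theorem}

\section{Sparse reduction}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:ola}. Let $V=V(G)$, and put
\[
t=\lceil 2d^2/\varepsilon\rceil,\qquad N=t^2n,\qquad \mu=t^{-6}.
\]
Add new vertices to $V$ to obtain a set $A$ of size $N$, and build on $A$ the $D$-regular graph $X$ of Theorem~\ref{thm:expander}. (If $N<N_0$, compute $\bw(G)$ by brute force and output a single vertex with $p=1$ and $q=-\bw(G)$.) The multigraph $W$ has vertex set $A$ and consists of
\begin{itemize}
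\item $D$ copies of every edge of $G$, and
\item $t^3$ copies of every edge of $X$ that has an endpoint outside $V$.
\end{itemize}
Its maximum degree is at most the constant $D(d+t^3)$. For $T\subseteq V$ and $0\le i\le N$ define
\[
\Phi(T)=\partial_G(T)+\frac tn\Bigl(|T|-\frac n2\Bigr)^2,
\qquad
g(i)=\frac tn\Bigl(i(N-i)-\frac{n^2}{4}\Bigr).
\]
The first claim describes all cuts of $W$.

\begin{claim}\label{cl:cut}
Every $R\subseteq A$ satisfies $\bigl|\partial_W(R)/D-g(|R|)-\Phi(R\cap V)\bigr|\le n/t$.
\end{claim}

\begin{proof}
Let $T=R\cap V$. The edges of $X$ that leave $R$ and are omitted from $W$ are those between $T$ and $V\setminus T$. Hence
\[
\partial_W(R)=D\,\partial_G(T)+t^3\bigl(e_X(R,A\setminus R)-e_X(T,V\setminus T)\bigr).
\]
Divide by $D$ and apply~\eqref{eq:mixing} twice. Up to an error of at most $t^3\mu N=n/t$, we get
\[
\partial_G(T)+\frac{t^3}{N}\Bigl(|R|(N-|R|)-|T|(n-|T|)\Bigr).
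\]
This equals $g(|R|)+\Phi(T)$, because $t^3/N=t/n$ and $|T|(n-|T|)=n^2/4-(|T|-n/2)^2$.
\end{proof}

For an ordering $\pi$ of $A$, let $\overline\Phi(\pi)=\frac1N\sum_{i=0}^{N-1}\Phi(R_i\cap V)$. The second claim says that the least value of this average is close to $\bw(G)$.

\begin{claim}\label{cl:average}
$\bigl|\min_\pi\overline\Phi(\pi)-\bw(G)\bigr|\le d^2n/t$.
\end{claim}

\begin{proof}
Let $T\subseteq V$ and $x=\bigl||T|-n/2\bigr|$. Moving $x$ vertices turns $(T,V\setminus T)$ into a bisection and adds at most $dx$ edges to the cut. Therefore
\[
\Phi(T)\ge\bw(G)-dx+\frac{tx^2}{n}\ge\bw(G)-\frac{d^2n}{4t},
\]
and the same lower bound holds for $\overline\Phi(\pi)$, for every $\pi$.

For the upper bound, let $T^*$ be one side of an optimal bisection. Let $\pi$ list $T^*$, then $A\setminus V$, and then $V\setminus T^*$. For $n/2\le i\le N-n/2$ we have $R_i\cap V=T^*$, and $\Phi(T^*)=\bw(G)$. There are at most $n$ other prefixes, and $\Phi$ never exceeds $dn/2+tn/4$. So
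\[
\overline\Phi(\pi)\le\bw(G)+\frac{1}{t^2}\Bigl(\frac{dn}{2}+\frac{tn}{4}\Bigr)\le\bw(G)+\frac{d^2n}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ola}]
Set $p=DN$ and $q=\frac1N\sum_{i=0}^{N-1}g(i)$. Average Claim~\ref{cl:cut} over the prefixes of an ordering $\pi$. By~\eqref{eq:cost}, this gives $|\cost(\pi)/p-q-\overline\Phi(\pi)|\le n/t$. Minimizing over $\pi$ and applying Claim~\ref{cl:average}, we obtain
\[
\left|\frac{\OLA(W)}{p}-q-\bw(G)\right|\le\frac{(1+d^2)n}{t}\le\varepsilon n.\qedhere
\]
\end{proof}

\section{Lower bounds for Minimum Fill-In and other completion problems}\label{sec:completion}

For a bipartite graph $H=(A,B,F)$, let $\opt(H)$ be the least number of edges between $A$ and $B$ whose addition makes it a chain graph. For $R\subseteq A$, let $\ins(R)$ be the number of vertices $b\in B$ with $\Gamma(b)\subseteq R$. Like the cost of an arrangement, $\opt(H)$ can be written using a sum over prefixes.

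\begin{lemma}\label{lem:prefix}
With $\pi$ ranging over the orderings of $A$,
\[
\opt(H)=|A||B|-|F|-\max_\pi\sum_{i=0}^{|A|-1}\ins(R_i).
\]
\end{lemma}

\begin{proof}
Fix $\pi=(a_1,a_2,\dots)$, and consider the completions in which the neighbourhoods of $a_1,a_2,\dots$ form a decreasing chain. In each of them, $a_{i+1}$ is adjacent to every $b$ that has an $H$-neighbour outside $R_i$. Joining $a_{i+1}$ to exactly these vertices, for every $i$, gives such a completion. In it, $a_{i+1}$ has $|B|-\ins(R_i)$ neighbours. Sum over $i$, subtract $|F|$, and minimize over $\pi$.
\end{proof}

\begin{lemma}\label{lem:ola-chain}
Given a multigraph $W$ with $N$ vertices and maximum degree $\Delta$, one can compute in polynomial time a bipartite graph $H$ with $(\Delta+1)N$ vertices and at most $2\Delta N$ edges, and an integer $s$, such that $\opt(H)=\OLA(W)+s$.
\end{lemma}

\begin{proof}
Let $A=V(W)$. For every edge $uv$ of $W$, put into $B$ two vertices with neighbourhood $\{u,v\}$. For every $v\in A$, put into $B$ another $\Delta-\deg_W(v)$ vertices with neighbourhood $\{v\}$. Then $|B|=\Delta N$ and $|F|\le2|B|$. For $R\subseteq A$ we have
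\[
\ins(R)=2|E(W[R])|+\sum_{v\in R}\bigl(\Delta-\deg_W(v)\bigr)=\Delta|R|-\partial_W(R).
\]
By Lemma~\ref{lem:prefix} and~\eqref{eq:cost}, we can take $s=|A||B|-|F|-\Delta\binom N2$.
\end{proof}

The other five problems are reached by turning one or both sides into cliques.

\begin{lemma}\label{lem:others}
Let $H=(A,B,F)$ be a bipartite graph. Let $H_1$ arise from $H$ by making $A$ a clique, and let $H_2$ arise from $H_1$ by making $B$ a clique. Then $\opt(H)$ is the least number of edges needed to complete $H_1$ to a threshold or a trivially perfect graph, and also to complete $H_2$ to a proper interval, an interval, or a chordal graph.
\end{lemma}

\begin{proof}
Consider a completion of $H_1$ or $H_2$ in which two vertices $a,a'\in A$ have incomparable neighbourhoods in $B$. Pick $b\in B$ adjacent to $a$ but not $a'$, and $b'\in B$ adjacent to $a'$ but not $a$. Then $b,a,a',b'$ induce a $C_4$ if $bb'$ is an edge, and a $P_4$ otherwise. So the completion is not trivially perfect, and if it contains $H_2$, it is not chordal. Hence, in all five cases, the edges between $A$ and $B$ in a solution form a chain graph, and at least $\opt(H)$ edges are needed.

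Conversely, take an optimal chain completion of $H$, and list $A$ as $a_1,\dots,a_N$ by decreasing neighbourhoods. Each $b\in B$ then has neighbourhood $\{a_i:i\le r(b)\}$ for some $0\le r(b)\le N$. Add the same edges to $H_1$ and to $H_2$.
\begin{itemize}
\item The first graph is a threshold graph, with weight $N+1-i$ on $a_i$ and $r(b)-N-1$ on $b$. Indeed, the weights are positive on $A$ and negative on $B$, and those of $a_i$ and $b$ sum to $r(b)-i$.
\item The second is a proper interval graph, with interval $[i,i+N]$ for $a_i$ and $[r(b)-N,r(b)]$ for $b$. Indeed, all intervals have the same length, those of $A$ contain $N$, those of $B$ contain $0$, and those of $a_i$ and $b$ meet exactly when $i\le r(b)$.
\end{itemize}
The remaining three classes contain these two, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an instance of \textsc{Gap Min Bisection}$(d)_{[\alpha,\beta]}$ with $n$ vertices and $m=dn/2$ edges. By narrowing the gap we may assume that $\alpha$ and $\beta$ are rational. Apply Theorem~\ref{thm:ola} with $\varepsilon=(\beta-\alpha)d/5$, so that $\varepsilon n<(\beta-\alpha)m/2$, and let
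\[
k_0=\Bigl\lfloor p\Bigl(q+\frac{\alpha+\beta}{2}\,m\Bigr)\Bigr\rfloor .
\]
If $\bw(G)\le\alpha m$ then $\OLA(W)\le k_0$, and if $\bw(G)\ge\beta m$ then $\OLA(W)>k_0$.

Lemma~\ref{lem:ola-chain} turns $(W,k_0)$ into an equivalent instance $(H,k)$ of \textsc{Chain Completion}, with $k=k_0+s$ and with $\Oh(n)$ vertices and edges. We may assume $0\le k\le|A||B|=\Oh(n^2)$, since otherwise the answer is immediate. Lemma~\ref{lem:others} gives equivalent instances of the other five problems with the same vertices and the same $k$. On these instances, each running time named in the theorem is $2^{o(n)}$. Such an algorithm would therefore contradict Hypothesis~\ref{hyp}.
\end{proof}

The first paragraph of this proof also recovers Theorem~1.6 of~\cite{BCKMP}: Hypothesis~\ref{hyp} excludes $2^{o(n)}$-time algorithms for OLA on multigraphs of some fixed maximum degree.

\section{A lower bound from ETH without PCPs}\label{sec:clique}

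Here no gap is needed. We bound each term of the sum in Lemma~\ref{lem:prefix}, and arrange that all the bounds can be attained together exactly when the input graph has a large clique.

\begin{lemma}\label{lem:clique}
Given an $n$-vertex graph $G$ and $1\le\ell\le n$, one can compute in polynomial time a bipartite graph $H$ with $\Oh(n^2)$ vertices and an integer $k=\Oh(n^3)$ such that $\opt(H)\le k$ if and only if $G$ has a clique of size $\ell$.
\end{lemma}

\begin{proof}
Let $A=V(G)\cup\{z\}$, where $z$ is a new vertex. The side $B$ contains
\begin{itemize}
\item for every pair $\{u,v\}$ of distinct vertices of $G$, one vertex with neighbourhood $\{u,v\}$ if $uv\in E(G)$, and with neighbourhood $\{u,v,z\}$ otherwise;
\item for every $v\in V(G)$, $\ell$ vertices with neighbourhood $\{v\}$ and two with neighbourhood $\{v,z\}$.
\end{itemize}
For $R\subseteq A$ of size $i$ we have
\[
\ins(R)=
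\begin{cases}
|E(G[R])|+\ell i & \text{if } z\notin R,\\[2pt]
\binom{i-1}{2}+(\ell+2)(i-1)=\binom i2+\ell i+(i-1-\ell) & \text{if } z\in R.
\end{cases}
\]
So $\ins(R)\le f(i)$, where $f(i)=\binom i2+\ell i+\max\{0,\,i-1-\ell\}$. For $i\le\ell$, equality holds exactly when $R$ is a clique of $G$. For $i>\ell$, it holds whenever $z\in R$.

Let $k=|A||B|-|F|-\sum_{i=0}^nf(i)$. Since $|B|=\Oh(n^2)$, we have $k=\Oh(n^3)$. By Lemma~\ref{lem:prefix}, $\opt(H)\le k$ if and only if some ordering has $\ins(R_i)=f(i)$ for all $0\le i\le n$. In such an ordering, $R_\ell$ is a clique of $G$. Conversely, every ordering that starts with a clique of size $\ell$ followed by $z$ has this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Lemmas~\ref{lem:clique} and~\ref{lem:others} reduce \textsc{Clique} on $n$ vertices to each of the six problems, with $\Oh(n^2)$ vertices and parameter $\Oh(n^3)$. Either running time in the statement would solve \textsc{Clique} in time $2^{o(n)}$, contrary to Theorem~\ref{thm:clique}.
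\end{proof}

\section{Conclusions}\label{sec:conclusions}

Both lower bounds of~\cite{BCKMP} for the completion problems follow from estimating the prefixes of an ordering one at a time. We have not revisited the ETH-based results of that paper for OLA and for \textsc{Feedback Arc Set in Tournaments}.

Our reductions also apply under weaker assumptions. If an instance family \textsc{Gap Min Bisection}$(d)_{[\alpha,\beta]}$ has no $2^{\Oh(n^{1-\delta})}$-time algorithm for any $\delta>0$, then the proof of Theorem~\ref{thm:main} excludes running times $2^{\Oh(n^{1-\delta})}$ and $2^{\Oh(k^{1/2-\delta})}\cdot n^{\Oh(1)}$ for all six problems. Likewise, the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH,MIT} states that satisfiability of CNF formulas of length $L$ cannot be decided in time $\Oh(2^{L^{1-\delta}})$ for any $\delta>0$. The usual reduction to \textsc{Clique} creates at most $L$ vertices, so under this hypothesis Lemmas~\ref{lem:clique} and~\ref{lem:others} exclude $2^{\Oh(k^{1/3-\delta})}\cdot n^{\Oh(1)}$. Can the exponent $1/3$ be raised to $1/2$ for \textsc{Chain Completion}, as~\cite{CS} achieves for \textsc{Minimum Fill-In}?

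\appendix

\section{Problem definitions}\label{app:problems}

\begin{description}
\item[\textsc{Clique}.] Given a graph and an integer $\ell$, decide whether some $\ell$ vertices are pairwise adjacent.

\item[\textsc{Optimum Linear Arrangement}.] Given a multigraph $W$ and an integer $k$, decide whether $\OLA(W)\le k$.

\item[\textsc{Chain Completion}.] Given a bipartite graph $H=(A,B,F)$ with its bipartition, and an integer $k$, decide whether $\opt(H)\le k$.

\item[$\mathcal C$-\textsc{Completion}.] Given a graph and an integer $k$, decide whether some graph in the class $\mathcal C$ arises from it by adding at most $k$ edges. We take $\mathcal C$ to be the class of chordal graphs (\textsc{Minimum Fill-In}), interval graphs, proper interval graphs, trivially perfect graphs, or threshold graphs.
\end{description}

\end{document}
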